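# Simultaneous Product Superposition for Noncoherent MIMO Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the $K$-receiver multiantenna broadcast channel in Rayleigh block fading, when no node has channel state information. The receivers may have different transmit correlation matrices and arbitrary, unaligned coherence blocks. Such differences are known to improve on time sharing, but the optimal degrees of freedom (DoF) have remained open. We solve this problem when each receiver has at least as many antennas as the rank of its correlation matrix. The signal is designed to factor as a product superposition for all receivers at once. First, we show that the cut-set bound is achievable to within a gap that depends only on the number of antennas at each receiver. Second, under explicit conditions on the block lengths, we show that the DoF region is a polymatroid and evaluate it. With correlated antennas, the training cost of a set of receivers is the dimension of the algebra that preserves their eigenspaces. With unaligned blocks, the training cost can vanish altogether.

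## I. Introduction

A link with $M$ antennas at each end and coherence time $T\ge 2M$ loses $M^2$ of its $MT$ dimensions when the channel is unknown [2]. Li and Nosratinia [1] showed that these dimensions can serve someone else. In their *product superposition* the transmitter sends $X_2X_1$. A receiver without channel state information (CSI) absorbs $X_2$ into its unknown channel and decodes the row space of $X_1$. A second receiver, which has CSI, recovers $X_2$.

This paper applies that idea to broadcast channels in which no receiver has CSI. Two open problems of this kind arise in downlinks whose users differ in location or in mobility.

The first concerns *transmit correlation*. Gains from mutually orthogonal correlation eigenspaces were studied by Nam, Caire and Ha [3]. Zhang, Ngo, Yang and Nosratinia [4] treated overlapping eigenspaces with pre-beamforming and product superposition. Without receiver CSI, they give achievable regions for two and for $K$ receivers, but no matching converse.

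The second concerns *unequal coherence times*. Fadel and Nosratinia [5] proved product superposition optimal in several cases with aligned blocks whose lengths have integer ratios. For arbitrary coherence times they give achievable regions. When each receiver has $M$ antennas, their product superposition attains the sum DoF $M(1-M/T_{\max})$, so the pilots of the slowest receiver are still paid for.

Our main result settles both problems in one model, for receivers whose number of antennas $N_k$ is at least the correlation rank $r_k$. This is one of the two regimes solved in [4] with receiver CSI, and it contains every downlink with a single transmit antenna. There are two parts:

- For all block patterns, correlation matrices and signal-to-noise ratios (SNR), the cut-set bound is achievable to within $N_k(3\log(N_k+1)+7)$ nats per slot for receiver $k$ (Theorem 1).
- If the blocks are not too short, the DoF region is a polymatroid whose rank function is the rank of an explicit linear system (Theorems 2 and 3). Corollaries 1–3 give it in closed form.

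For example, two receivers with eigenspaces of dimensions $r_1,r_2$ that share $r_0$ dimensions have sum DoF $m-(r_1^2+r_2^2-r_0m)/T$, where $m=r_1+r_2-r_0$. Two uncorrelated receivers with coprime coherence times have sum DoF $M(1-M^2/(T_1T_2))$, which is strictly above the value in [5]. The case $N_k<r_k$ is not solved here.

We write $A^\dagger$ for the conjugate transpose, $A^+$ for the pseudo-inverse and $\|A\|$ for the Frobenius norm. A *standard* matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Also $[n]=\{1,\dots,n\}$ and $R(S)=\sum_{k\in S}R_k$. Logarithms are natural. The letter $c$ denotes positive constants that do not depend on the SNR or on the input distribution.

Section II gives the model and the tools we quote. Section III develops the signaling method, and Section IV determines the DoF region. The longer proofs are in the appendices.

## II. System Model and Preliminaries

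A transmitter with $M$ antennas sends independent messages to $K$ receivers. A frame has $n$ slots, which may be spread over time and frequency. Receiver $k$ has a family $\mathcal B_k$ of disjoint subsets of $[n]$, its *coherence blocks*. Blocks of different receivers are regarded as distinct even when they are equal as sets. Put $\mathcal B_S=\bigcup_{k\in S}\mathcal B_k$.

Let $X\in\mathbb C^{M\times n}$ be the input in a frame, and let $X_B$ consist of its columns in $B$. In block $B\in\mathcal B_k$, receiver $k$ observes
$$
Y_B=\sqrt\rho\,G_BW_B+Z_B,\qquad W_B=U_kX_B. \tag{1}
$$
The matrices $G_B\in\mathbb C^{N_k\times r_k}$ and $Z_B\in\mathbb C^{N_k\times|B|}$ are standard. They are independent of each other, across blocks and across frames, and no node knows them.

The known matrix $U_k\in\mathbb C^{r_k\times M}$ has rank $r_k$. The transmit correlation of receiver $k$, including path loss, is $U_k^\dagger U_k$. We call the row space $\mathcal U_k$ of $U_k$ its *eigenspace*. We write $U_B$ and $r_B$ for $U_k$ and $r_k$ when $B\in\mathcal B_k$, and $Y_S=(Y_B)_{B\in\mathcal B_S}$.

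The average power constraint is $\mathbb E\|X\|^2\le n$, and $\rho\ge1$. Throughout the paper,
$$
N_k\ge r_k\quad\text{for all }k,\qquad |B|>r_B\quad\text{for all }B.
$$
Rates are measured per slot. The DoF region is the closure of the set of $d\ge0$ for which rates $d_k\log\rho-o(\log\rho)$ are achievable.

### A. Definitions

**Definition 1 (Invisible perturbations).** Suppose every $W_B$ has full row rank. For a collection $\mathcal C$ of blocks, let
$$
\mathcal N_{\mathcal C}(X)=\{\Delta\in\mathbb C^{M\times n}:\ \text{for each }B\in\mathcal C,\ U_B\Delta_B=A_BW_B\text{ for some }A_B\}.
$$
We abbreviate $\mathcal N_{\mathcal B_S}$ to $\mathcal N_S$.

Adding such a $\Delta$ to $X$ multiplies each $W_B$ on the left by $I+A_B$, and this factor is absorbed into the unknown channel.

**Definition 2 (Rank function).** Let $f(S)=Mn-\min_X\dim\mathcal N_S(X)$ and
$$
\mathcal P=\{d\ge0:\ n\,d(S)\le f(S)\ \text{for all }S\subseteq[K]\}.
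$$

The equations in Definition 1 are linear in $(\Delta,(A_B))$, with coefficients polynomial in $X$. Hence the minima for all $S$ are attained outside a proper algebraic set, and we call such $X$ *generic*. Since $\mathcal N_S=\bigcap_{k\in S}\mathcal N_{\{k\}}$, the value $f(S)$ is the dimension of a sum of annihilators. So $f$ is monotone and submodular, and $\mathcal P$ is a polymatroid.

### B. Known Results

*1) Marton's inner bound* [6], [7, Ch. 8], [8]. Let $(V_1,\dots,V_K,X)$ satisfy the power constraint. A rate vector is achievable if, for every nonempty set $S$ of receivers with positive rates,
$$
nR(S)<\sum_{k\in S}I(V_k;Y_k)-D\Big(P_{V_S}\Big\|\prod_{k\in S}P_{V_k}\Big). \tag{2}
$$

*2) Gaussian matrices.* For a standard $r\times r$ matrix, $\Pr[\sigma_{\min}^2>x]=e^{-rx}$ [9].

For a standard $r\times T$ matrix $G$ with $T\ge r$, $\det(GG^\dagger)$ is a product of independent Gamma variables with shapes $T,\dots,T-r+1$. Its moment of order $-s$ is therefore finite for $s<T-r+1$. Put
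$$
\psi(W)=\det\big(I+(WW^\dagger)^{-1}\big)=\frac{\det(I+WW^\dagger)}{\det(WW^\dagger)}.
$$
Hölder's inequality gives, for any fixed invertible $Q$,
$$
\mathbb E\,\psi(QG)^s<\infty\qquad\text{if }0\le s\le T-r. \tag{3}
$$

*3) Generic intersections* [10]. Let $H$ be a generic $p\times n$ matrix, and let $H_J$ be the span of its columns in $J$. For sets $J_i\subseteq[n]$ of size at most $p$,
$$
\dim\bigcap_iH_{J_i}=\max_\Pi\Big[\sum_{C\in\Pi}\Big|\bigcap_{i\in C}J_i\Big|-(|\Pi|-1)p\Big], \tag{4}
$$
where $\Pi$ ranges over the partitions of the index set. A closely related count appears in Whiteley's work on scene analysis [11].

*4) Dilworth truncation* [12]. For nonzero subspaces $F_i$ of a complex vector space and a generic hyperplane $E$,
$$
\dim\sum_i(F_i\cap E)=\min_\Pi\sum_{C\in\Pi}\Big(\dim\sum_{i\in C}F_i-1\Big). \tag{5}
$$

### C. A Baseline Scheme: Pilots and Pre-Beamforming

Suppose all receivers share one block of length $T$. The transmitter chooses $s$ beams and trains them in $p$ slots. Beams that no receiver sees together may share a pilot slot. One stream per beam then gives the sum DoF $s(1-p/T)$.

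## III. Simultaneous Product Superposition

### A. A Toy Example

Take $M=3$, $N_1=N_2=2$ and a common block of length $T\ge4$. Call the rows of the input $x_a,x_c,x_b$. Receiver 1 sees $(x_c,x_a)$ and receiver 2 sees $(x_c,x_b)$. The baseline uses two pilot slots and delivers $3T-6$ symbols per block.

Instead, let $\Phi_k=[I_2,\ S_k]$ with $S_k\in\mathbb C^{2\times(T-2)}$, and require
$$
\begin{bmatrix}x_c\\x_a\end{bmatrix}=\begin{bmatrix}1&s\\0&1\end{bmatrix}\Phi_1,\qquad
\begin{bmatrix}x_c\\x_b\end{bmatrix}=\begin{bmatrix}1&s\\0&1\end{bmatrix}\Phi_2 .
$$
Each receiver absorbs the left factor into its channel and learns its own $S_k$. The two expressions for $x_c$ agree if and only if
$$
(1,\ s)(S_1-S_2)=0. \tag{6}
$$

Fill all of $S_1$ with data for receiver 1. Fill the second row of $S_2$, and the entry $[S_2]_{1,1}$, with data for receiver 2. Choose the data ranges so that $[S_1-S_2]_{2,1}$ stays away from zero. The first equation in (6) determines $s$, and the others determine the unused entries of $S_2$.

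This delivers $2(T-2)+(T-1)=3T-5$ symbols, which Corollary 1 shows is optimal. Neither receiver decodes $s$. The transmitter spends it to make the two factorizations compatible.

### B. Simultaneous Product Superposition Signaling

In general, the transmitter looks for an $X$ such that
$$
U_BX_B=A_B\,[I,\ S_B]\qquad\text{for every block }B, \tag{7}
$$
where selected entries of $S_B$ carry data and $A_B$ is free.

The DoF count is as follows. The map $X\mapsto(S_B)_{B\in\mathcal B_S}$ has a differential with kernel $\mathcal N_S(X)$. Hence $f(S)$ of these entries can be prescribed independently. Since $N_k\ge r_k$, each receiver can read its own $S_B$. The channel thus behaves like a deterministic broadcast channel, for which the cut-set bound is tight [6], [13].

At finite SNR we replace the row space of $W_B$ by a noisy representative, $V_B=\sqrt\rho\,G_B'W_B+Z_B'$. Here the transmitter generates its own left factor $G'_B$ and noise $Z'_B$. Binning then selects an input that is compatible with the representatives of all receivers.

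Using a simulated output as the auxiliary variable is due to Lim, Kim and Kim [8], for channels with known gains. The new point is that the loss stays bounded when $G_B'$ is unrelated to the true channel.

Let $\mathcal R_{\rm cut}$ be the closure of the union, over admissible input distributions, of the sets
$$
\{R\ge0:\ nR(S)\le I(X;Y_S)\ \text{for all }S\}.
$$

**Theorem 1 (Approximate capacity region).** *The capacity region is contained in $\mathcal R_{\rm cut}$. For each $R\in\mathcal R_{\rm cut}$, it contains the vector with entries $\max\{R_k-\gamma(N_k),0\}$, where*
$$
\gamma(N)=N\big(3\log(N+1)+7\big).
$$

*Proof:* See Appendix A. ∎

The gap does not depend on $\rho$, $M$, $K$, the blocks or the correlation matrices.

**Theorem 2 (Achievable DoF).** *There is a single input distribution for which $I(X;Y_S)\ge f(S)\log\rho-c$ for all $S$ and $\rho$. Consequently, for every $d\in\mathcal P$, the rates $\max\{d_k\log\rho-c,0\}$ are achievable.*

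*Proof:* See Appendix B. ∎

### C. Simultaneous vs. Nested Superposition

A nested product $X_2X_1$ places one message inside the left factor of another. This suits receivers that are ordered, for instance by nested blocks or nested eigenspaces. In (7), every receiver has its own factorization of the same matrix, and no order is needed.

## IV. Degrees of Freedom Region

### A. A Toy Example

Generic inputs are not always best. Let $M=K+1$, and let receiver $k$ see antennas $0$ and $k$ over a common block of length $T\ge3$, with $K\ge2$.

An invisible perturbation has $\Delta_0\in\operatorname{span}(x_0)$ and $\Delta_k\in\operatorname{span}(x_0,x_k)$. Hence $f([K])=K(T-2)+T-1$. Turning antenna $0$ off gives $K(T-1)$ symbols, which is more when $T\le K$. A converse for all eigenspaces must therefore assume block lengths that grow with $K$.

### B. Optimality of Simultaneous Product Superposition

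**Theorem 3 (DoF region).** *Assume one of the following.*

*(a) $|B|\ge(K+1)r_B$ for every block.*

*(b) All receivers share one block of length $T=n$, and $T\ge2\dim\sum_k\mathcal U_k$. For $K=2$ it suffices that $T\ge2\max(r_1,r_2)$.*

*(c) $r_k=M$ for every receiver, and $|B|\ge2M$ for every block.*

*(d) $r_k=1$ for every receiver.*

*Then $I(X;Y_S)\le f(S)\log\rho+c$ for every admissible input and every $S$. Hence the DoF region is $\mathcal P$, and the capacity region is within a constant of $(\log\rho)\,\mathcal P$.*

*Proof:* See Appendix C. ∎

The constant here may depend on the blocks and on the matrices $U_k$. By the toy example, the growth with $K$ in (a) is of the right order.

### C. Transmit Correlation

Let $m_S=\dim\sum_{k\in S}\mathcal U_k$. Let $a_S$ be the dimension of the algebra of linear maps of $\sum_{k\in S}\mathcal U_k$ into itself that send each $\mathcal U_k$, $k\in S$, into itself.

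**Corollary 1 (Common block).** *Under condition (b), the DoF region is*
$$
d(S)\le m_S-\frac{a_S}{T}\qquad\text{for all }S.
$$
*For $K=2$, put $r_0=\dim(\mathcal U_1\cap\mathcal U_2)$ and $m=r_1+r_2-r_0$. The region is*
$$
d_k\le r_k\Big(1-\frac{r_k}T\Big),\qquad d_1+d_2\le m-\frac{r_1^2+r_2^2-r_0m}{T}.
$$

*Proof:* The outputs $Y_S$ depend only on the projection of $X$ onto the sum of the eigenspaces, so assume $m_S=M$. Since $T\ge M$, a generic $X$ has full row rank.

The rows of any $\Delta\in\mathcal N_S(X)$ lie in the row space of $X$, so $\Delta=AX$ for a unique $A$. The conditions $U_kAX=A_kU_kX$ say exactly that $\mathcal U_kA\subseteq\mathcal U_k$. Hence $f(S)=Tm_S-a_S$.

For two receivers, extend a basis of $\mathcal U_1\cap\mathcal U_2$ to bases of $\mathcal U_1$ and $\mathcal U_2$. Counting the possible images of the basis vectors gives
$$
a_{\{1,2\}}=r_0^2+(r_1-r_0)r_1+(r_2-r_0)r_2=r_1^2+r_2^2-r_0m.\qquad\blacksquare
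$$

The two-receiver statement holds throughout the range of $T$ assumed in [4]. When $\mathcal U_2\subseteq\mathcal U_1$, it proves that the product superposition of [4] attains an optimal corner point. When $r_1=r_2=r$, it exceeds the baseline value $m(1-r/T)$ by $r_0(r-r_0)/T$.

**Corollary 2 (Rank one).** *Suppose all receivers share a block of length $T\ge2$, all $r_k=1$, and any $M$ or fewer of the vectors $U_k$ are linearly independent. The DoF region is*
$$
d_k\le1-\frac1T,\qquad \sum_kd_k\le M-\frac1T.
$$

*Proof:* By (12) in Appendix C, $f(S)$ is the minimum of $\sum_{C\in\Pi}(T\min\{|C|,M\}-1)$ over partitions $\Pi$ of $S$. A part with $|C|\ge M$ contributes $TM-1$, and a smaller part contributes at least $|C|(T-1)$. Hence $f(S)=\min\{|S|(T-1),\ TM-1\}$. ∎

With enough receivers, the whole downlink loses one dimension per block, whereas the baseline loses $M$. For $T=2$, the sum DoF is $M-\frac12$ rather than $M/2$.

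### D. Unaligned Coherence Blocks

Let $r_k=M$, and let the channel of receiver $k$ be redrawn at the slots $\tau_k+T_k\mathbb Z$. The integers $\tau_k$ and $T_k\ge2M$ are arbitrary, so the blocks may never align. Call $\{t,\dots,t+M\}$ a *window*. Let $\theta_S$ be the fraction of windows that lie inside a block of at least one receiver in $S$.

**Corollary 3 (Arbitrary coherence times).** *The DoF region is*
$$
d(S)\le M\theta_S\qquad\text{for all }S.
$$

*Proof:* See Appendix D. ∎

Here (7) has a simple form. The transmitter sends
$$
x_{t+M}=[x_t,\dots,x_{t+M-1}]\,s_t,\qquad s_t\in\mathbb C^M .
$$
Any receiver whose channel is constant on the window recovers $s_t$. The previous $M$ inputs act as its left factor, whichever receivers they served. This is a sliding version of differential modulation [14]. Three cases illustrate the region.

- For aligned blocks with integer ratios, $\theta_S=1-M/\max_{k\in S}T_k$. This agrees with [5].
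- For pairwise coprime $T_k$, the Chinese remainder theorem gives $\theta_S=1-\prod_{k\in S}(M/T_k)$.
- For $T_1=T_2=T$ and $M\le\tau_2-\tau_1\le T-M$, we have $\theta_{\{1,2\}}=1$. The sum DoF is $M$, the same as with perfect CSI.

Staggered blocks are also used in blind interference alignment [15]. The gain there requires more transmit than receive antennas, while the gain here is present even for $M=1$.

## V. Conclusion

We extended product superposition so that each receiver has its own factorization of a common signal. When $N_k\ge r_k$, this method achieves the cut-set bound of the noncoherent broadcast channel to within a constant. Together with a new converse, it determines the DoF region under overlapping correlation eigenspaces and under arbitrary coherence patterns, subject to the block-length conditions of Theorem 3.

Two questions remain open. For blocks too short for Theorem 3, Theorem 1 still describes the capacity region, but we have no closed form for the optimization over inputs. For $N_k<r_k$, a receiver cannot learn the row space of $W_B$, and the channel is no longer nearly deterministic.

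## Appendix A: Proof of Theorem 1

### A. The Information in a Second Observation

**Lemma 1.** *Let $W$ be a random $r\times T$ matrix with $\mathbb E\|W\|^2<\infty$, and let $N\ge r$. Let $Y=GW+Z$ and $V=G'W+Z'$, where $G,G',Z,Z'$ are standard matrices with $N$ rows, independent of each other and of $W$. Then $I(W;Y|V)\le T\gamma(N)$.*

*Proof:* Let $\sigma$ be the smallest singular value of $G'$, and put $J=\max\{0,\lceil\log\sigma^{-2}\rceil\}$. The value $\sigma$ is at least the smallest singular value of the top $r\times r$ submatrix, so $\Pr[J>j]\le re^{-j}$. Summing over $j\ge0$, and then comparing with a geometric distribution, gives
$$
\mathbb EJ\le\log N+2.6,\qquad H(J)\le1+\log(1+\mathbb EJ)\le3.6N .
$$

Put $\Sigma=I+W^\dagger W$ and $\Sigma'=I+V^\dagger V$. Given $(W,V,J)$, the rows of $Y$ are i.i.d. $\mathcal{CN}(0,\Sigma)$. Compare this law with i.i.d. rows of covariance $\hat\Sigma=2(N+1)e^J\Sigma'$, which is a function of $(V,J)$. We obtain
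$$
I(W;Y|V)\le H(J)+N\,\mathbb E\big[\operatorname{tr}(\hat\Sigma^{-1}\Sigma)-T+\log\det\hat\Sigma-\log\det\Sigma\big]. \tag{8}
$$

Since $G'^\dagger G'\succeq e^{-J}I$ and $G'W=V-Z'$,
$$
\Sigma\preceq I+2e^J(V^\dagger V+Z'^\dagger Z')\preceq2e^J(\Sigma'+Z'^\dagger Z').
$$
As $\Sigma'\succeq I$, it follows that
$$
\mathbb E\operatorname{tr}(\hat\Sigma^{-1}\Sigma)\le\frac{T+\mathbb E\|Z'\|^2}{N+1}=T.
$$

Next, $\mathbb E[\Sigma'|W]=I+N\Sigma\preceq(N+1)\Sigma$. Jensen's inequality gives
$$
\mathbb E[\log\det\hat\Sigma-\log\det\Sigma]\le T\big(\log 2+2\log(N+1)+\mathbb EJ\big).
$$
Substituting into (8) yields $I(W;Y|V)\le NT(3\log(N+1)+6.9)$. ∎

### B. Achievable Rates

The outer bound follows from Fano's inequality, the independence of frames, and the concavity of $I(X;Y_S)$ in the input distribution.

For the inner bound, fix an input distribution and let $V_k=(V_B)_{B\in\mathcal B_k}$, with $V_B$ as in Section III-B. Given $X$, all the $V_B$ and $Y_B$ are independent, and $V_B$ has the same law as $Y_B$. Therefore
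$$
D\Big(P_{V_S}\Big\|\prod_{k\in S}P_{V_k}\Big)=\sum_{k\in S}I(X;Y_k)-I(X;Y_S),
$$
$$
I(V_k;Y_k)=I(X;Y_k)-I(X;Y_k|V_k).
$$
All these terms are finite by the power constraint. The right side of (2) thus equals $I(X;Y_S)-\sum_{k\in S}I(X;Y_k|V_k)$.

By subadditivity of entropy and Lemma 1,
$$
I(X;Y_k|V_k)\le\sum_{B\in\mathcal B_k}I(W_B;Y_B|V_B)\le n\gamma(N_k).
$$
Apply (2) to the receivers with $R_k>\gamma(N_k)$ and take the closure. ∎

## Appendix B: Proof of Theorem 2

Write $W_B=[W_B',W_B'']$, where $W'_B$ is square. Choose a generic $X^0$ with $\|X^0\|^2<n$ at which every $W_B'$ is invertible. Near $X^0$, the matrix $S_B=W_B'^{-1}W_B''$ is holomorphic in $X$. Its differential is
$$
\Delta\mapsto W_B'^{-1}\big(U_B\Delta_B''-U_B\Delta_B'S_B\big).
$$
This vanishes exactly when $U_B\Delta_B$ is a left multiple of $W_B$. Hence $X\mapsto(S_B)_{B\in\mathcal B_S}$ has rank $f(S)$ at $X^0$.

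Select $f(S)$ entries with independent differentials, and call this vector $\xi$. Together with suitable linear coordinates, they form a local coordinate system. Let $X$ be uniform on a ball around $X^0$ that is small enough for every $S$. Then $\xi$ has a bounded density that does not depend on $\rho$, so $h(\xi)\ge-c$.

Let $[Y',Y'']$ be the first $r_B$ rows of $Y_B$, and let $[Z',Z'']$ be the corresponding noise. The estimate $\hat S_B=Y'^{-1}Y''$ satisfies
$$
\hat S_B-S_B=Y'^{-1}(Z''-Z'S_B).
$$
Given $X$, the rows of $Y'/\sqrt\rho$ are i.i.d. Gaussian, with covariance at least $W_B'^\dagger W_B'\succeq cI$. The law of $\sigma_{\min}$ in Section II-B then gives $\mathbb E\log(1+\sqrt\rho\,\|Y'^{-1}\|)\le c$.

Let $\hat\xi$ be the corresponding entries of the $\hat S_B$, and put $e=\sqrt\rho\,(\hat\xi-\xi)$. We have shown that $\mathbb E\log(1+\|e\|)\le c$. Comparison with the density proportional to $(1+\|e\|)^{-2f(S)-1}$ gives $h(e)\le c$. Therefore
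$$
I(X;Y_S)\ge h(\xi)-h(\xi-\hat\xi)\ge f(S)\log\rho-c.
$$
The statement on rates follows from Theorem 1. ∎

## Appendix C: Proof of Theorem 3

### A. A Volume Bound

We use the duality bound of [16], with an output distribution that is a mixture of Jeffreys type [17]. For a collection $\mathcal C$ of blocks, define on $\mathcal N_{\mathcal C}(X)$ the Hermitian form
$$
q^0_X(\Delta)=\|\Delta\|^2+\sum_{B\in\mathcal C}\|A_B\|^2,\qquad A_B=U_B\Delta_BW_B^+ .
$$
Determinants of forms are taken in orthonormal bases.

**Lemma 2.** *Suppose that for almost every $X$ there is a subspace $\mathcal N\subseteq\mathcal N_{\mathcal C}(X)$, of codimension $g$ in $\mathbb C^{M\times n}$, with $\det(q^0_X|_{\mathcal N})\le\eta(X)$. Suppose also that $\mathbb E\,\eta(X)<\infty$ when $X$ is standard. Then $I(X;Y_{\mathcal C})\le g\log\rho+c$ for every admissible input distribution.*

*Proof:* Let $P_X$ be the law of $Y_{\mathcal C}$ given $X$. The rows of $Y_B/\sqrt\rho$ have covariance $\Sigma_B(X)=\rho^{-1}I+W_B^\dagger W_B$. For every $X$, define
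$$
q_X(\Delta)=\|\Delta\|^2+\sum_{B\in\mathcal C}\big\|U_B\Delta_B\Sigma_B(X)^{-1/2}\big\|^2,
$$
$$
E_X=\{X+\Delta:\ q_X(\Delta)\le1/4\}.
$$
The ellipsoid $E_X$ has volume $c/\det q_X$.

Let $X'=X+\Delta\in E_X$. For every vector $v$, we have $\|U_B\Delta_Bv\|\le\frac12(v^\dagger\Sigma_B(X)v)^{1/2}$. The triangle inequality, applied to $(\rho^{-1/2}v,\ W_Bv)$, gives
$$
\tfrac14\Sigma_B(X)\preceq\Sigma_B(X')\preceq\tfrac94\Sigma_B(X).
$$
Consequently,
$$
D(P_X\|P_{X'})\le c,\qquad \det q_{X'}\ge c\det q_X,\qquad \|X'\|^2\le2\|X\|^2+\tfrac12 .
$$

Let $\pi$ be the probability density $\Omega^{-1}e^{-\|X\|^2}\det q_X$, where $\Omega$ is the normalizing constant. The last two inequalities give $\pi(E_X)\ge c\,e^{-2\|X\|^2}/\Omega$.

Put $Q=\int P_{X'}\,\pi(X')\,dX'$. Restricting this mixture to $E_X$ and using the convexity of divergence,
$$
D(P_X\|Q)\le c-\log\pi(E_X)\le c+2\|X\|^2+\log\Omega .
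$$
Averaging over the input gives $I(X;Y_{\mathcal C})\le\log\Omega+c$.

It remains to bound $\Omega$. On the whole space, $q_X\le c\rho\|\cdot\|^2$. On $\mathcal N$, we have $q_X\le q_X^0$, because $W_B\Sigma_B^{-1/2}$ is a contraction. Fischer's inequality for the splitting $\mathcal N\oplus\mathcal N^\perp$ gives $\det q_X\le(c\rho)^g\eta(X)$. Hence $\Omega\le c\rho^g$. ∎

To find $\eta$, suppose that $q_X^0(\Delta)\le\|\Delta\|^2+\sum_j\|L_j\Delta\|^2$ on $\mathcal N$, where the $L_j$ are linear maps defined on the whole space. Eigenvalue interlacing and the subadditivity of $\log\det(I+\cdot)$ give
$$
\det(q_X^0|_{\mathcal N})\le\prod_j\det(I+L_j^\dagger L_j). \tag{9}
$$
For a map $L\Delta=U\Delta_BW^+$, where $U$ is fixed and has $p$ rows,
$$
\det(I+L^\dagger L)\le c\,\psi(W)^p. \tag{10}
$$
This holds because right multiplication of $p$-row matrices by $W^+$ has the singular values $1/\sigma_i(W)$, each with multiplicity $p$.

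### B. The Four Cases

*Case (a).* Take $\mathcal N=\mathcal N_S(X)$, so that $g=f(S)$. By (9) and (10), we may take $\eta=c\prod_{B\in\mathcal B_S}\psi(W_B)^{r_B}$.

For standard $X$, the matrices $W_B$ of one receiver are independent. Hölder's inequality over the receivers gives
$$
\mathbb E\,\eta\le c\prod_{B\in\mathcal B_S}\big(\mathbb E\,\psi(W_B)^{Kr_B}\big)^{1/K}.
$$
This is finite by (3), since $Kr_B\le|B|-r_B$.

*Case (b).* As in the proof of Corollary 1, assume $m_S=M$. Every element of $\mathcal N_S(X)$ is $AX$, with $A=\Delta X^+$. Moreover $A_k=U_kAU_k^+$, so $\|A_k\|\le c\|A\|$. We may take $\eta=c\,\psi(X)^M$, which is integrable when $T\ge2M$.

Now let $K=2$ and $T\ge2\max(r_1,r_2)$. The sets $S=\{k\}$ are already covered, so take $S=\{1,2\}$ and put $s_k=r_k-r_0$.

A fixed invertible change of input coordinates alters the power only by a constant factor. After such a change, $X$ consists of row blocks $X_0,X_1,X_2$ with $r_0,s_1,s_2$ rows. Receiver $k$ sees a fixed invertible left multiple of $\tilde W_k=\begin{bmatrix}X_0\\X_k\end{bmatrix}$.

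The space $\mathcal N_S(X)$ is given by $\Delta_0=C_0X_0$ and $\Delta_k=C_k\tilde W_k$, with $C_0,C_1,C_2$ arbitrary. On it, $\sum_k\|A_k\|^2\le c\sum_j\|C_j\|^2$. So we may take
$$
\eta=c\,\psi(X_0)^{r_0}\,\psi(\tilde W_1)^{s_1}\,\psi(\tilde W_2)^{s_2}.
$$

Write $D_0=\det(X_0X_0^\dagger)$ and $\det(\tilde W_k\tilde W_k^\dagger)=D_0D_k$. For standard $X$, the variables $D_0,D_1,D_2$ are independent, and $D_k$ is the Gram determinant of a standard $s_k\times(T-r_0)$ matrix. The function $\eta$ is a polynomial times
$$
D_0^{-(r_0+s_1+s_2)}D_1^{-s_1}D_2^{-s_2}.
$$
We have $r_0+s_1+s_2\le T-r_0$ and $s_k\le T-r_0-s_k$. Each exponent is thus at least one below the integrability threshold, and Hölder's inequality gives $\mathbb E\,\eta<\infty$.

*Case (c).* For any partition $\Pi$ of $\mathcal B_S$, the outputs of different parts are independent given $X$. Hence
$$
I(X;Y_S)\le\sum_{\mathcal C\in\Pi}I(X;Y_{\mathcal C}).
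$$
For a part $\mathcal C$, let $D_{\mathcal C}\subseteq[n]$ be the union of its blocks. Apply Lemma 2 with
$$
\mathcal N=\{\Delta:\ \Delta_{D_{\mathcal C}}=AX_{D_{\mathcal C}}\text{ for some }A\}.
$$
Here $g=M(|D_{\mathcal C}|-M)$ and $A_B=U_BAU_B^{-1}$. So $\eta=c\,\psi(X_{D_{\mathcal C}})^M$, which is integrable because $|D_{\mathcal C}|\ge2M$. It remains to show that
$$
f(S)=M\min_\Pi\sum_{\mathcal C\in\Pi}\big(|D_{\mathcal C}|-M\big). \tag{11}
$$

Let $\mathcal L$ be the space of rows $y\in\mathbb C^n$ such that $y_B$ lies in the row space of $X_B$ for all $B\in\mathcal B_S$. Then $\Delta\in\mathcal N_S(X)$ if and only if each row of $\Delta$ lies in $\mathcal L$. Hence $f(S)=M(n-\dim\mathcal L)$.

Let $H$ be an $(n-M)\times n$ parity-check matrix of the row space of $X$. Generic row spaces correspond to generic $H$. A row $y$ satisfies the condition for $B$ if and only if $Hy^t\in H_{[n]\setminus B}$. Therefore
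$$
\dim\mathcal L=M+\dim\bigcap_{B\in\mathcal B_S}H_{[n]\setminus B}.
$$
Formula (4), with $p=n-M$, now gives (11).

*Case (d).* Let $F_B$ be the span of the linear functionals $\Delta\mapsto U_B\Delta_t$ for $t\in B$. Put $F_{\mathcal C}=\sum_{B\in\mathcal C}F_B$.

The annihilator of $\mathcal N_{\{B\}}(X)$ consists of the functionals in $F_B$ that vanish at $X$. For generic $X$, the functionals vanishing at $X$ form a generic hyperplane. By (5),
$$
f(S)=\min_\Pi\sum_{\mathcal C\in\Pi}\big(\dim F_{\mathcal C}-1\big). \tag{12}
$$

As in case (c), it suffices to bound each part. Let $\mathcal K$ be the common kernel of $F_{\mathcal C}$, and let $P$ be the orthogonal projection onto $\mathcal K^\perp$. Apply Lemma 2 with $\mathcal N=\mathbb CX+\mathcal K$, so that $g=\dim F_{\mathcal C}-1$.

On $\mathcal N$, every $A_B$ equals the scalar $\langle\Delta,PX\rangle/\|PX\|^2$. By (9), we may take $\eta=1+|\mathcal C|/\|PX\|^2$. This is integrable because $\dim F_{\mathcal C}\ge2$.

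In all four cases, the statements about the regions follow from the cut-set bound and Theorem 2. ∎

## Appendix D: Proof of Corollary 3

Divide time into frames of length $n$, a multiple of all the $T_k$. Keep only the blocks that lie inside a frame. The kept blocks form a channel of type (1) that satisfies condition (c). Let $f_n$ be its rank function.

For generic $X$, any $M$ consecutive columns are linearly independent. Each window therefore gives one relation
$$
x_{t+M}=[x_t,\dots,x_{t+M-1}]\,s_t.
$$
A row $y_B$ lies in the row space of $X_B$ if and only if it obeys the relations of all windows inside $B$. Relations of distinct windows are linearly independent, because they end in distinct slots.

Hence $f_n(S)$ is $M$ times the number of windows that lie in a kept block of $S$. This gives
$$
f_n(S)=Mn\theta_S+O(1)\qquad\text{as }n\to\infty .
$$
Achievability follows from Theorem 2 by letting $n\to\infty$.

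For the converse, the outputs of all blocks are independent given the input. The mutual information of a codeword is thus at most the sum of the contributions of the frames and of the discarded blocks. The maximal mutual information is concave in the power, so unequal allocation of power among frames does not help.

By Theorem 3, the kept blocks contribute at most $f_n(S)$ to the pre-log per frame. At most $K$ blocks are discarded per frame, and together they contribute at most $\sum_kN_kT_k$. Therefore $d(S)\le M\theta_S+O(1/n)$ for every such $n$. ∎
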